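# Incremental maximization below the golden-ratio bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In incremental maximization one must order a ground set so that every prefix is nearly optimal for its cardinality. For monotone accountable objectives, the best known competitive ratio is φ+1 ≈ 2.618, where φ is the golden ratio. Disser, Klimm, Schewior and Weckbecker conjectured that this is best possible. We disprove the conjecture: every instance has a 2.36-competitive order. We also raise the lower bound from 2.246 to 9/4. Both proofs adapt the separatrix approach of Baryshnikov and Zharnitsky to the linear search problem.

## 1. The problem and the results

Let E be a set of n elements, and let f: 2^E → [0,∞) be monotone. The function f is *accountable* if every nonempty X ⊆ E has an element e with

$$f(X\setminus\{e\})\ge f(X)-f(X)/|X|.$$

Examples include the objectives of weighted matching, set packing and multidimensional knapsack, and all monotone submodular functions [2, 3].

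Put v_k = max{f(X) : |X| = k}. An order e₁,…,e_n of E is *ρ-competitive* if

$$f(\{e_1,\dots,e_k\})\ge v_k/\rho\qquad\text{for all }k.$$

Let ρ\* be the infimum of the ρ for which every monotone accountable instance has a ρ-competitive order. As in [2, 3], the instance is known and computation is unrestricted.

**Previous results.** Bernstein, Disser, Groß and Himburg [2] proved 2.18 ≤ ρ\* ≤ φ+1. Disser, Klimm, Schewior and Weckbecker [3] improved the lower bound to 2.246 and conjectured that ρ\* = φ+1. As evidence they showed that, in a continuous version of the problem, any countable set of starting values for an optimal greedy scheme can be defeated at every ratio below φ+1.

To my knowledge, these are the best previous bounds on ρ\*. Smaller ratios are known for randomized orders (1.772, [3]) and for the subclass of submodular objectives (1.373, [4]).

**Theorem 1.** Every monotone accountable instance has a 2.36-competitive order. In particular, the conjecture ρ\* = φ+1 is false.

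**Theorem 2.** ρ\* ≥ 9/4.

The interval containing ρ\* thus shrinks from [2.246, 2.618] to [2.25, 2.36]. The exact value remains open. The proofs use no computer assistance, and all decimal constants in them are exact.

**Method and credit.** Baryshnikov and Zharnitsky [1] treat search plans as orbits of a planar map. A separatrix divides the orbits that grow forever from those that break down, and invariant cones control the surviving side. We use the same picture, although our map does not preserve area.

Concatenating optimal sets, the separable instances of Section 5, and lower bounds from recurrences that lose their real roots all come from [2, 3]. The main new step is to take as the state a *pair* of partial solutions: a cheap one, and one that permits a longer next step. We find a cone of such pairs that can be preserved whatever the instance does. The choice between the two members is postponed to the end.

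## 2. Chains

In Sections 2–4, ρ = 2.36 unless stated otherwise.

Monotonicity makes v_k nondecreasing. By repeated use of accountability, an optimal set of size c can be ordered so that its first j elements have value at least jv_c/c. In particular, v_k/k is nonincreasing. We may assume v₁ > 0, since otherwise every v_k is zero.

Extend the sequence by v_k = kv_n/n for k > n. Then

$$g_k:=k/v_k$$

is nondecreasing. For u ≥ 0, let p(u) be the least k ≥ 1 with v_k > u.

A *chain* is a finite sequence C = (c₁,…,c_m) of positive integers. We write Cc for C with c appended. A chain has:

- *size* |C| = c₁+…+c_m;
- *value* v(C) = v_{c_m}, with v(∅) = 0;
- *deadline* k(C) = p(ρv(C));
- *reach* R(C) = ρ(k−|C|)/v_k, where k = k(C).

Put H(C) = g_{k(C)}. Since v_{k(C)} > ρv(C), every nonempty chain satisfies

$$k(C)>\rho H(C)\,v(C),\qquad R(C)\ge\rho H(C)-\frac{|C|}{v(C)}.\tag{1}$$

The empty chain is *valid*. The chain Cc is valid if C is valid and g_c ≤ R(C).

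**Lemma 3.** If some valid chain has deadline greater than n, then there is a ρ-competitive order.

*Proof.* Cut the chain at its first prefix with deadline greater than n. All entries except possibly the last are then smaller than n. If the last exceeds n, replace it by n. This preserves validity, and the deadline still exceeds n.

For each entry c, list an optimal set of size c in the order described above. Concatenate these lists, delete repetitions, and append the unused elements. By monotonicity, deleting repetitions cannot decrease the value of the first j entries.

We show by induction on the prefixes C of the chain that the order is competitive at all j ≤ n with j < k(C). The empty chain has deadline 1, so there is nothing to prove for it.

Pass from C to Cc. Put k = k(C), and let k ≤ j < k(Cc). Since R(C) ≥ g_c > 0, we have k > |C|. If j−|C| ≥ c, the first j elements have value at least v_c ≥ v_j/ρ. Otherwise their value is at least

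$$\frac{j-|C|}{g_c}\ \ge\ \frac{j-|C|}{k-|C|}\cdot\frac{v_k}{\rho}\ \ge\ \frac jk\cdot\frac{v_k}{\rho}\ \ge\ \frac{v_j}{\rho}.\qquad\blacksquare$$

## 3. The separatrix and the cone

We first explain where the constants come from. This explanation is not used in the proofs.

Suppose a chain Q has deadline k and reach Φ, with f scaled so that g_k = 1. Suppose a cheaper chain P has size Sk and reach at least 1. A hard instance now lets g jump just above Φ, so that Q cannot be extended past the jump. We respond by extending P in two ways, by λk and by k, where λ < 1. Ignoring rounding, the new pair has coordinates

$$S'=\frac{\lambda+S}{\rho\Phi},\qquad \Phi'=\rho-\frac{1+S}{\Phi}.\tag{2}$$

For ρ = 2.36 and λ = 3/4, this map has a saddle whose stable manifold is a line, approximately Φ = 0.875+0.942S. Orbits above this separatrix survive. We will stay above the nearby line Φ = 0.885+0.944S. Instances that do not jump in this way require other moves and one further constraint.

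For the formal definition, write ‖C‖ = |C|+0.4. The added constant absorbs rounding.

**Definition.** A pair (P,Q) of valid chains is *good* if R(P) ≥ H(Q) and

$$\|Q\|\le0.51\,k(Q),\qquad \|Q\|+0.4\|P\|\le0.625\,k(Q).\tag{3}$$

The pair (∅,∅) is good, because k(∅) = 1 and R(∅) = ρg₁.

Put

$$\kappa=0.51\rho=1.2036,\qquad\gamma=0.625\rho=1.475.$$

By (1), we have two tests for valid chains P and Q with Q nonempty.

**Test I.** The pair (P,Q) is good if

$$R(P)\ge H(Q),\qquad\frac{\|Q\|}{v(Q)}\le\kappa H(Q),\qquad\frac{\|Q\|+0.4\|P\|}{v(Q)}\le\gamma H(Q).$$

**Test II.** The pair (Q,Q) is good if 1.4‖Q‖/v(Q) ≤ γH(Q).

Test II follows from Test I. Indeed γ/1.4 < κ, and (1) gives R(Q) ≥ (ρ−κ)H(Q) ≥ H(Q).

## 4. Proof of Theorem 1

**Lemma 4.** For every good pair (P,Q) there is a good pair (P′,Q′) with k(Q′) > k(Q).

Theorem 1 follows by starting from (∅,∅), iterating until the deadline exceeds n, and applying Lemma 3.

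*Proof of Lemma 4.* Put k = k(Q), and scale f so that g_k = 1. Thus v_k = k and R(P) ≥ 1.

By (3), R(Q) ≥ 0.49ρ > 1. So if ‖P‖ > ‖Q‖, we may replace P by Q. Assume therefore that ‖P‖ ≤ ‖Q‖. Then ‖P‖/k ≤ 0.625/1.4 < 0.45. Define

$$S=\max\{\|P\|/k,\ 0.2875\},\qquad U=0.625-0.4S,\qquad \Phi=\rho(1-U)=0.885+0.944S.$$

It follows from (3) that

$$\|P\|\le Sk,\qquad\|Q\|\le Uk,\qquad0.2875\le S\le0.45.$$

Also Φ ≥ 1.1564, and

$$R(Q)=\rho\,(1-|Q|/k)\ \ge\ L:=\Phi+0.944/k.$$

We need four inequalities. Each is linear in S, so it suffices to check it at S = 0.2875 and S = 0.45:

$$1+S\le1.12\,\Phi,\tag{4}$$

$$1.3+1.4S\le\gamma\Phi,\tag{5}$$

$$1+\tfrac43S\le1.23\,\Phi,\tag{6}$$

$$0.777+0.339S\le0.76\,\Phi.\tag{7}$$

Let A be P with k appended. This chain is valid, has value k, and satisfies ‖A‖ ≤ (1+S)k. Put H₁ = H(A).

In every case below, the new chain Q′ has value at least k = v_k. Its deadline therefore exceeds k.

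### Case 1: H₁ > L

Let B be P with c = ⌈3k/4⌉ appended. Since c ≤ k, we have g_c ≤ 1. Hence B is valid, and

$$v(B)\ge\tfrac34k,\qquad\|B\|\le(\tfrac34+S)k+1,\qquad |B|/v(B)\le1+\tfrac43S.$$

Note that 3ρ/4 = 1.77. Put j = p(1.77k) and h = g_j. Then k(B) ≥ j, so (1) gives

$$R(B)\ge\rho h-1-\tfrac43S.\tag{8}$$

**Case 1a: R(B) ≥ H₁.** By (4), ‖A‖/k ≤ 1.12Φ ≤ κH₁. By (5),

$$\frac{\|A\|+0.4\|B\|}{k}\le1.3+1.4S+\frac{0.4}{k}\le\gamma L<\gamma H_1.$$

So (B,A) is good by Test I.

**Case 1b: R(B) < H₁ and h > Φ.** By (8) and (6), H₁ > 1.13Φ. By (4), ‖A‖/k < H₁. So (A,A) is good by Test II.

**Case 1c: R(B) < H₁ and h ≤ Φ.** Let D be Q with j appended. It is valid because g_j = h ≤ R(Q). Its value exceeds 1.77k, so H(D) ≥ H₁. Using (8) and then (7),

$$\begin{aligned}
\frac{\|D\|}{v(D)}&\le h+\frac U{1.77}\le\frac{H_1+1+\frac43S}{2.36}+\frac{0.625-0.4S}{1.77}\\
&\le0.424H_1+0.777+0.339S\ \le\ 1.184H_1.
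\end{aligned}$$

In particular, ‖D‖/v(D) ≤ κH(D).

Suppose first that R(A) ≥ H(D). By (4),

$$\frac{\|D\|+0.4\|A\|}{v(D)}\le\Big(1.184+\frac{0.4\cdot1.12}{1.77}\Big)H_1<1.44H_1<\gamma H(D).$$

So (A,D) is good by Test I.

Otherwise, (1) and (4) give

$$H(D)>R(A)\ge\rho H_1-(1+S)\ge1.24H_1.$$

Then ‖D‖/v(D) < H(D), and (D,D) is good by Test II.

### Case 2: H₁ ≤ L

Suppose first that g_i ≤ L for every i. Take m ≥ k so large that ‖Q‖ ≤ 0.05m, and let D = Qm. This chain is valid, and ‖D‖/v(D) ≤ 1.05g_m ≤ 1.05H(D). Since 1.4·1.05 < γ, Test II applies.

Otherwise, let m be the largest index with g_m ≤ L, and put V = v_m. Then m ≤ LV. Also m ≥ k(A), so V > ρk. Consequently

$$\tfrac3{16}LV\ \ge\ \tfrac3{16}\cdot2.36\,(1.1564k+0.944)\ \ge\ 0.51k+\tfrac27\ \ge\ \|Q\|+\tfrac27.\tag{9}$$

The chain D = Qm is valid and has value V. Its deadline exceeds m, so H(D) = zL for some z > 1. By (9),

$$\|D\|/V\le\tfrac{19}{16}L\le\kappa H(D).$$

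Put z₀ = 1.4·(19/16)/γ = 133/118. If z ≥ z₀, then (D,D) is good by Test II.

It remains to treat 1 < z < z₀. Define w by

$$1+0.4w+1.4\cdot\tfrac3{16}=\gamma z.\tag{10}$$

As z runs from 1 to z₀, w increases linearly from 17/32 to 1. The product w(1.36−z) is therefore concave in z. It equals 0.19125 at z = 1 and exceeds 0.23 at z = z₀. Hence

$$w(1.36-z)\ge\tfrac3{16}.\tag{11}$$

Let B be Q with ⌈wm⌉ appended. Since ⌈wm⌉ ≤ m, this chain is valid and v(B) ≥ wV. Since ρw > 1, its deadline exceeds m, so H(B) > L. By (1), (9) and (11),

$$R(B)\ge\rho L-L-\frac{|Q|}{wV}\ge L\Big(1.36-\frac3{16w}\Big)\ge zL=H(D).$$

Finally, by (9) and (10),

$$\|D\|+0.4\|B\|\le(1+0.4w)m+1.4\big(\|Q\|+\tfrac27\big)\le\gamma zLV.$$

So (B,D) is good by Test I. ∎

**Remark (countable ground sets).** The model in [3] also allows countable E, with the maxima v_k attained. Theorem 1 holds there too.

If the construction meets a valid chain C with ρv(C) ≥ v_k for all k, the proof of Lemma 3 applies to that chain. Otherwise it runs forever. Each chain of stage i+1 extends one of the at most two chains of stage i by one entry, and the values of the chains tend to infinity. König's lemma gives an infinite valid chain whose deadlines tend to infinity. The proof of Lemma 3 then applies to it.

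## 5. Proof of Theorem 2

In this section, ρ = 9/4.

With λ = 1/ρ, the map (2) describes a staircase with flat steps. For ρ = 9/4, the orbit from (S,Φ) = (0,ρ) still converges to a fixed point. We remove the fixed points by lengthening each step and raising its end slightly. Once the orbit has passed them, we return to flat steps, now on the losing side of the separatrix.

### 5.1 A criterion

A *staircase* consists of the following rational data.

- Numbers 0 = b₀ < b₁ = 1 < … < b_{N+1}, with b_{n+1} ≥ ρb_n. The interval (b_n, b_{n+1}] is *block n*.
- A nondecreasing left-continuous step function g on (0, b_{N+1}], equal to 1 on block 0. Its first value on block n is G_n, and G₁ = ρ.
- Nonnegative numbers Y_n, with Y₀ = 0 and Y_n ≤ Y_{n−1}+G_{n−1}b_n/ρ.

For w ≤ b_N in block n, put

$$\sigma(w)=wg(w)+Y_n,\qquad F(w)=\rho g(\rho w)-\sigma(w)/w.$$

**Lemma 5.** Suppose a staircase satisfies:

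1. F(w) ≤ G_n whenever 1 ≤ n ≤ N and w ≤ b_n/ρ;
2. F(w) ≤ G_N for all w ≤ b_N.

Then ρ\* ≥ ρ.

*Proof.* Split each block into intervals on which g is constant. Let the i-th interval have right endpoint u_i and level ℓ_i. Choose a large integer Λ such that every Λu_iℓ_i is an integer. Take disjoint classes E_i of size Λu_iℓ_i, and put

$$f(X)=\max_i\frac{|X\cap E_i|}{\Lambda\ell_i}.$$

Call a class attaining the maximum a *leader*.

The function f is monotone. It is accountable: remove an element outside a leader if there is one, and otherwise remove any element. Also, for u ≤ b_{N+1}, the class of the interval containing u shows that

$$v_k\ge\min\{u,\ k/(\Lambda g(u))\}.\tag{12}$$

Suppose some order has competitive ratio less than ρ(1−1/Λ). For 1 ≤ n ≤ N, let t_n ≥ 1 be the first time at which a class from a block ≥ n is a leader. This time exists, because the last class leads at the end. Moreover t_n ≥ 2, since otherwise the ratio at cardinality 1 is at least G_n ≥ ρ.

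Let w_n be the value of the prefix of length t_n−1. Its leaders lie in blocks below n, so 0 < w_n ≤ b_n. We prove by induction on n that:

- (a) F(w_n) > G_n;
- (b) the prefix of length t_n−1 contains at least ΛY_n elements from blocks below n.

Write w = w_n, and let j be the block containing w. A leader at time t_n−1 has u_i ≥ w. It therefore belongs to one of the blocks j,…,n−1 and contributes at least Λwg(w) elements. If j ≥ 1, then t_j < t_n, and (b) for j supplies another ΛY_j elements from blocks below j. So the prefix has at least Λσ(w) elements from blocks below n.

At time t_n, some class of level at least G_n has value at least w. Hence

$$t_n-1\ge\Lambda\big(\sigma(w)+G_nw\big)-1.\tag{13}$$

Since Λσ(w) ≥ 1, this implies t_n−1 ≥ Λρw. If ρw ≤ 1, then (12) would give v_{t_n−1} ≥ ρw, a contradiction. Thus w > 1/ρ.

If F(w) ≤ G_n, then (13) gives t_n−1 ≥ Λρw·g(ρw)−1. By (12),

$$v_{t_n-1}\ge\rho w-1/\Lambda\ge\rho(1-1/\Lambda)\,w,$$

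again a contradiction. This proves (a).

Hypothesis 1 now gives w > b_n/ρ. So w lies in block n−1, and σ(w) ≥ G_{n−1}b_n/ρ+Y_{n−1} ≥ Y_n. This proves (b).

For n = N, statement (a) contradicts hypothesis 2. Hence every order has ratio at least ρ(1−1/Λ). Now let Λ → ∞. ∎

### 5.2 Two kinds of blocks

For n ≥ 1, the *state* of block n is

$$\Gamma_n=G_{n+1}/G_n,\qquad X_n=Y_n/(b_nG_n),$$

with the convention G_{N+1} = G_N. The hypotheses of Lemma 5 hold if every block n < N satisfies

$$F\le G_{n+1}\ \text{ on }(b_n,\ b_{n+1}/\rho],\qquad F\le G_{n+2}\ \text{ on }(b_{n+1}/\rho,\ b_{n+1}].\tag{14}$$

To describe a block, normalize b_n = G_n = 1. Write (Γ,X) for its state and (Γ′,X′) for the next state. Then σ(w)/w = g(w)+X/w.

**Short block.** This is (1, 9/4] with g = 1. It will always be last or be followed by another short block.

The first interval in (14) is empty. On the second, F ≤ ρΓ−1−4X/9. So (14) and the condition on Y_{n+1} hold if

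$$\Gamma'\ge\rho-\frac{1+\frac49X}{\Gamma},\qquad X'\le\frac{1+X}{\rho\Gamma}.\tag{15}$$

**Long block.** This is (1, 5/2], with

$$g=\begin{cases}1&\text{on }(1,\ 81/40],\\ 1.03&\text{on }(81/40,\ 9/4],\\ 1.16&\text{on }(9/4,\ 5/2].\end{cases}$$

We use it only when

$$\Gamma\ge1.16,\qquad X\le0.6,\qquad 0.0675\,\Gamma+0.094X\le0.16,\qquad\Gamma+0.9X\ge1.61.\tag{16}$$

The first condition keeps g nondecreasing.

The first interval in (14) is (1, 10/9]. There

$$F\le1.16\rho-1-0.9X=1.61-0.9X\le\Gamma.$$

On the second interval, ρw lies in the next block, at relative position 0.9w. Whichever kind that block is, g(ρw) = Γ for w ≤ 9/4, and g(ρw) ≤ 1.03Γ for w ≤ 5/2. Put μ = 1+40X/81. By (16),

$$\frac{\sigma(w)}w\ \ge\ \begin{cases}\mu&\text{on }(1,\ 81/40],\\[2pt] 1.03+\frac49X\ge\mu&\text{on }(81/40,\ 9/4],\\[2pt] 1.16+\frac25X\ge\mu+0.03\rho\Gamma&\text{on }(9/4,\ 5/2].\end{cases}$$

Thus F ≤ ρΓ−μ on the second interval. So (14) and the condition on Y_{n+1} hold if

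$$\Gamma'\ge\rho-\frac{1+\frac{40}{81}X}{\Gamma},\qquad X'\le\frac{\frac{10}9+X}{\frac52\Gamma}.\tag{17}$$

Taken with equality, (15) and (17) define maps on the states with Γ > 0 and X ≥ 0. Both maps are monotone in the following sense. If one step decreases Γ and increases X, then so does the next.

### 5.3 An orbit that breaks down

Block 1 is long, with state (Γ₁,X₁) = (15/8, 16/81). Then Y₁ = 1/ρ, as allowed. Block 0 satisfies (14), because

$$\rho-1\le G_1,\qquad 1.03\rho^2-1<\tfrac{15}8\rho=G_2.$$

**The long blocks.** Iterate (17) with equality while Γ ≥ 1.16. The first step gives Γ₂ < 1.67 and X₂ > 0.27. So Γ decreases and X increases along the orbit.

We check (16) at each such state, where 1.16 ≤ Γ ≤ 15/8. From X′ ≥ X we get

$$X\le\frac{10/9}{2.5\Gamma-1}<0.6.$$

Substituting this bound into 0.0675Γ+0.094X gives a convex function of Γ. It is below 0.134 at Γ = 1.16 and below 0.155 at Γ = 15/8. This proves the third condition.

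The fourth condition is immediate if Γ ≥ 1.61. Otherwise, Γ′ ≤ Γ gives

$$\Gamma+0.9X\ge\Gamma+1.8225\,\big(\Gamma(\rho-\Gamma)-1\big).$$

The right side is concave, and it exceeds 1.64 at both Γ = 1.16 and Γ = 1.61.

The orbit must eventually reach Γ < 1.16. Otherwise it would converge to a fixed point, and at that point

$$\Gamma^2-\rho\Gamma+1+\frac{400/729}{2.5\Gamma-1}=0.$$

By the tangent bound 1/y ≥ 2/2.2 − y/2.2², the left side exceeds Γ²−2.534Γ+1.612. This quadratic has negative discriminant, so no such fixed point exists.

At the last long block, Γ ≥ 1.16 > Γ′. Hence

$$1+\tfrac{40}{81}X=\Gamma(\rho-\Gamma')>1.16\cdot1.09,$$

which gives X′ ≥ X > 0.53. The inequalities (17) therefore allow us to choose (1.16, 0.53) as the next state.

**The short blocks.** All remaining blocks are short. By (15), the state (1.16, 0.53) may be followed by (1.2, 0.586).

From there, iterate (15) with equality. The first step gives Γ′ < 1.1997 and X′ > 0.587. So again Γ decreases and X increases. If Γ stayed above 1 forever, the orbit would converge to a fixed point with 1 ≤ Γ ≤ 1.2 and

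$$\Gamma^2-\rho\Gamma+1+\frac{4/9}{\rho\Gamma-1}=0.$$

The left side is convex. At Γ = 1.2 it has negative derivative and value 40/153 − 0.26 > 0. It therefore has no zero in [1, 1.2].

So after finitely many steps, (15) allows Γ′ = 1. Give this state to a final short block, numbered N. All the data are rational, G_{N+1} = G_N, and (14) holds for every n < N. Lemma 5 gives ρ\* ≥ 9/4. ∎

## References

[1] Y. Baryshnikov and V. Zharnitsky, *Search on the brink of chaos*, arXiv:1108.2498, 2011.

[2] A. Bernstein, Y. Disser, M. Groß and S. Himburg, *General bounds for incremental maximization*, Mathematical Programming 191 (2022), 953–979.

[3] Y. Disser, M. Klimm, K. Schewior and D. Weckbecker, *Incremental maximization via continuization*, ICALP 2023; arXiv:2305.01310.

[4] M. Bienkowski, J. Blikstad, J. Byrka, M. Costa, Y. Disser and A. Lutz, *Incremental submodular maximization: better than greedy*, arXiv:2606.28558, 2026.
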